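# First-order quantum phase transitions at every interaction range in the long-range unfrustrated antiferromagnetic Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unfrustrated antiferromagnetic Ising chain with couplings decaying as $r^{-\alpha}$, in longitudinal and transverse fields, has a first-order quantum phase transition at nonzero transverse field for every finite $\alpha$. Earlier numerical work had suggested that this transition disappears near $\alpha=3$. For $\alpha\le1$ we obtain the first-order line and the jump of the order parameter in closed form. For $\alpha>1$ and spin $1/2$, we show that the uniform and staggered magnetizations jump whenever the transverse field is at most one fifth of the second-neighbor coupling. This coupling is of order $2^{-\alpha}$ at large $\alpha$, and we prove that it is the correct scale for the jump to approach its classical value. The main tool is a Peierls bound that needs neither a symmetry between the coexisting phases nor reflection positivity. It applies to arbitrary summable unfrustrated couplings.

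## I. Introduction

Trapped ions and Rydberg atoms realize spin chains whose couplings decay as a power $r^{-\alpha}$ of the distance [1,2]. The exponent $\alpha$ can change the critical exponents of a quantum phase transition [3], and it can also change its order.

Herráiz-López *et al.* [4] studied the second effect in an Ising chain with tunable-range couplings of alternating sign. For $\alpha<1$ they found a tricritical point, below which the transition from antiferromagnet to paramagnet is first order. For nearest-neighbor couplings, numerical work finds a continuous transition at every nonzero transverse field [5]. To connect the two limits, Ref. [4] used variational Monte Carlo on chains of up to 100 spins. The authors concluded that the first-order segment survives up to $\alpha=2.5$ and is absent for $\alpha\gtrsim3$, while warning that finite-size effects could hide part of it. They attributed the segment to the ferromagnetic coupling within each sublattice. The same mechanism is known in short-range models [6], in particular in the hard-boson chain of Fendley, Sengupta and Sachdev [7], whose tricritical point is that of interacting hard squares [8].

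The available rigorous methods do not settle the question. Quantum Pirogov–Sinai theory [9,10] treats finite-range classical interactions with exponentially decaying perturbations. Park's extension to power laws [11] is classical and needs fast decay. The results of Ref. [12] concern classical models close to mean field, and those of Refs. [13,14] concern phases related by a symmetry.

Here we show that there is no threshold in $\alpha$: the first-order segment exists for every $0\le\alpha<\infty$, and we give an explicit lower bound on its extent. The proof sorts translated and reflected copies of the imaginary-time path integral and applies a correlation inequality of Rinott and Saks [15] and Aharoni and Keich [16]. The resulting bound takes the place of the chessboard estimate [17] in the Kotecký–Shlosman approach to first-order transitions [18].

Section II defines the model. Section III gives the first-order line for $\alpha\le1$. Section IV states and proves the main theorem, which covers all $\alpha>1$, and Sec. V discusses its consequences and limits. The appendices contain the remaining estimates.

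## II. The model

On a ring with an even number $N$ of spins $s$, the Hamiltonian of Ref. [4] is

$$
H=-\omega_z\sum_i S_i^z-\omega_x\sum_iS_i^x-\sum_{i,j}(-1)^{i+j}\mathcal J(r_{ij})S_i^xS_j^x . \tag{1}
$$

Here $r_{ij}$ is the distance on the ring, $\mathcal J(r)=\Gamma r^{-\alpha}/\tilde N$ for $r\geq1$, and $\mathcal J(0)=\Gamma b/\tilde N$. The Kac factor $\tilde N$ is fixed by $\sum_j\mathcal J(r_{ij})=\Gamma$, and $b\in[0,2]$ sets the lowest eigenvalue of the coupling matrix to zero. We take $\omega_z>0$, so the ground state $\psi$ is unique by the Perron–Frobenius theorem. The order parameter is

$$
m_s=\frac1N\sum_i(-1)^iS_i^x .
$$

A transition is first order if the ground-state energy per site, in the limit $N\to\infty$, has a kink as a function of $\omega_x$.

For $\alpha>1$ we take $s=1/2$, as in the simulations of Ref. [4]. The diagonal term is then constant, and a pair at distance $r$ contributes $-(-1)^rK_rS^x_iS^x_j$ with $K_r=2\mathcal J(r)$. As $N\to\infty$ we have $b\to2(1-2^{1-\alpha})\zeta(\alpha)$, which gives

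$$
K_r=\frac{s\Gamma\, r^{-\alpha}}{(1-2^{-\alpha})\zeta(\alpha)},\qquad K_2=\frac{s\Gamma}{(2^\alpha-1)\zeta(\alpha)} . \tag{2}
$$

At finite $N$ the couplings differ from (2) by a common factor $1+o(1)$, which affects none of the limits below.

Our arguments for $\alpha>1$ hold for any summable sequence $K_r\ge0$. We write

$$
K_{\rm o}=\sum_{r\ \rm odd}K_r,\qquad K_{\rm e}=\sum_{r\ \rm even}K_r,\qquad \kappa=\frac1{K_2}\sum_{r\ge2}K_r ,
$$

with all sums over positive $r$. For the couplings (2), $K_{\rm o}=s\Gamma$, $K_{\rm e}=\zeta(\alpha)K_2$ and $\kappa=2^\alpha(\zeta(\alpha)-1)$.

Call site $i$ occupied when $n_i=\frac12-S_i^x$ equals 1. Up to a constant and a correction of norm $o(N)$,

$$
H=-\omega_z\sum_iS_i^z+\delta\sum_in_i+U,\qquad \delta=\omega_x-K_{\rm o}, \tag{3}
$$

$$
U=\sum_{\substack{i<j\\ r_{ij}\ \rm odd}}K_{r_{ij}}n_in_j+\frac12\sum_{\substack{i<j\\ r_{ij}\ \rm even}}K_{r_{ij}}(n_i-n_j)^2\ \ge0 .
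$$

The interaction $U$ vanishes on the empty configuration and on the two Néel configurations.

Let $e(\delta)$ be the limiting ground-state energy per site of (3). It is concave, and we denote its right and left derivatives by $\rho_+\le\rho_-$. Where they agree, their value $\rho$ is the density of occupied sites, and the uniform magnetization is $\frac12-\rho$. The jump of the magnetization at a given field is therefore $\rho_--\rho_+$. Reversing $\omega_x$ sends $\rho$ to $1-\rho$.

## III. Exact solution in the strong long-range regime

### A. Ground-state energy

In this section $s$ is arbitrary. Put $h=\omega_x/(s\Gamma)\ge0$ and $g=\omega_z/(s\Gamma)>0$. For $\alpha=0$, the ground-state energy per site of (1) tends to $s^2\Gamma\min_m e_0(m)$ [4,19], where

$$
e_0(m)=m^2-E(m),\qquad E=\frac{r_++r_-}2,\qquad r_\pm=\sqrt{g^2+(h\pm2m)^2}. \tag{4}
$$

The minimizer $m$ is the staggered magnetization in units of $s$. The extension to $0<\alpha<1$ was checked numerically in Ref. [4] for $\omega_x\ne0$. A block average, in the spirit of Mori [20], proves it for all $\alpha\le1$.

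Let $T_i=(-1)^iS_i^x$, and let $\bar T_i$ be its average over the $\ell$ sites starting at $i$, with $\ell$ even. For $\alpha\le1$ the total variation of $\mathcal J$ around the ring is $O(1/\tilde N)=o(1)$. Replacing each $T_i$ by $\bar T_i$ in the interaction therefore changes $H$ by $o(N)$ in norm at fixed $\ell$. Since $\mathcal J\ge0$,

$$
\sum_{i,j}\mathcal J(r_{ij})\bar T_i\bar T_j\le\Gamma\sum_i\bar T_i^2 .
$$

Hence $H\ge\ell^{-1}\sum_iH^{(0)}_i-o(N)$, where $H_i^{(0)}$ is the $\alpha=0$ Hamiltonian of the block starting at $i$. Taking $N\to\infty$ and then $\ell\to\infty$ gives the lower bound $s^2\Gamma\min e_0$. Two-sublattice product states attain it, because each sublattice carries half of the total coupling as $N\to\infty$.

### B. Ground-state phase diagram

The first-order line is out of reach of a Landau expansion, but it follows from using $E$ as the variable. Let $R=\sqrt{g^2+h^2}$. As $m$ increases from 0, $E$ increases from $R$ to infinity. The identities $r_+-r_-=4hm/E$ and $r_+^2+r_-^2=2R^2+8m^2$ give

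$$
m^2=\frac{E^2(E^2-R^2)}{4(E^2-h^2)} .
$$

It follows that

$$
e_0(m)-e_0(0)=\frac{(E-R)\,P(E)}{4(E^2-h^2)},\qquad P(E)=E^3+(R-4)E^2+4h^2 . \tag{5}
$$

The system is thus ordered exactly when $P$ takes a negative value on $(R,\infty)$. The only nonzero stationary point of $P$ is $E_*=2(4-R)/3$, and $E_*>R$ exactly when $R<8/5$.

If $R\ge8/5$, then $P$ increases on $(R,\infty)$. The phase boundary is $P(R)=0$, that is, $R^3=2g^2$. On it $m=0$ is the only minimizer, so the transition is continuous. This is the second-order line of Ref. [4].

If $R<8/5$, the boundary is $P(E_*)=4h^2-\frac4{27}(4-R)^3=0$. On it $m=0$ and the two values with $m^2=E_*-R$ are all global minimizers. The first-order line and the jump of the order parameter are therefore

$$
\sqrt{g^2+h^2}+3h^{2/3}=4,\qquad \Delta m=\sqrt{\frac{8-5R}{3}},\qquad 1<R<\frac85 . \tag{6}
$$

The energy has a kink on this line. Indeed,

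$$
\frac{\partial E}{\partial h}=\frac hE\,\frac{E^2-4m^2}{E^2-4h^2m^2/E^2}
$$

equals $h/R$ at $m=0$ and is at most $h/E_*$ at the other minimizers. The line (6) runs from the classical point $(h,g)=(1,0)$ to the tricritical point $(8,16)/(5\sqrt5)$ of Ref. [4].

## IV. First-order transition for arbitrary interaction range

### A. Main result

From now on $s=1/2$ and the couplings $K_r\ge0$ are summable. Define

$$
\lambda=\frac{4\omega_z}{K_2},\qquad Q=\frac{\lambda^2}{35(1-\lambda^2)} . \tag{7}
$$

For $\omega_z\le K_2/5$ we have $\lambda\le4/5$ and $Q<0.051$.

**Theorem 1.** *Let $0<K_2\le K_{\rm o}$ and $0<\omega_z\le K_2/5$. There is a field $\omega_c>0$, with $|\omega_c-K_{\rm o}|\le2\omega_z$, such that the following hold.*

*(a) At $\omega_x=\omega_c$ the uniform magnetization jumps by at least $(1-3Q)/2>0.42$.*

*(b) The ground state of the ring satisfies*

$$
\liminf_{N\to\infty}\langle m_s^2\rangle\ge\left(\tfrac12-Q\right)^2>0.2\qquad(0\le\omega_x<\omega_c),
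$$

$$
\limsup_{N\to\infty}\langle m_s^2\rangle\le Q^2/4<0.0007\qquad(\omega_x>\omega_c).
$$

*(c) There is a universal $c>0$ such that, if also $\omega_z\le cK_2/\sqrt\kappa$, then $\langle m_s^2\rangle\to0$ for every $\omega_x>\omega_c$.*

The couplings (2) satisfy the hypotheses. The chain (1) therefore has a first-order transition for every $\alpha>1$ whenever

$$
0<\frac{\omega_z}{s\Gamma}\le\frac1{5\,(2^\alpha-1)\,\zeta(\alpha)} . \tag{8}
$$

Together with Eq. (6), this covers every finite $\alpha\geq0$. For $\alpha\ge2$ we have $\kappa<2.6$, so part (c) also holds up to a fixed multiple of $K_2$.

The classical jump is $1/2$. The next statement, proved in App. C, bounds the jump from above.

**Theorem 2.** *For all $\omega_z>0$ and $\omega_x>0$,*

$$
\rho_--\rho_+\le\frac12-\frac1{64}\left(\frac{\omega_z}{K_{\rm e}+4\omega_z}\right)^2 .
$$

For the power law with $\alpha\ge2$ and $\omega_z\le K_2/5$, the two theorems show that the jump falls short of $1/2$ by an amount of order $(2^\alpha\omega_z/\Gamma)^2$, with constants independent of $\alpha$. Along any sequence of parameters with $\alpha\ge2$, the largest jump tends to $1/2$ if and only if $2^\alpha\omega_z/\Gamma\to0$.

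### B. A Peierls bound without symmetry

In the variables $\sigma_i=2(-1)^iS^x_i$ all couplings are ferromagnetic and the longitudinal field is staggered. The Trotter formula with time step $\epsilon$ and inverse temperature $\beta=M\epsilon$ gives a probability measure for spins on the sites $x=(i,t)\in\mathbb Z_N\times\mathbb Z_M$,

$$
\mu(\sigma)\propto\prod_x e^{\epsilon\omega_x(-1)^i\sigma_x/2}\prod_{a\ \rm broken}w_a . \tag{9}
$$

An edge $a$ is *broken* if its two spins differ. Neighbors in time have weight $w_a=p=\tanh(\epsilon\omega_z/2)$, and equal-time pairs at distance $r$ have weight $w_a=e^{-\epsilon K_r/2}$. All these weights are at most 1.

We always take $\epsilon\to0$, then $\beta\to\infty$, then $N\to\infty$. After the first two limits, the slice $t=0$ has the distribution $|\psi|^2$.

Each sublattice, together with the time direction, forms a square lattice on a torus. Its temporal edges have weight $p$. Its spatial edges join $i$ to $i+2$ and have weight $q=e^{-\epsilon K_2/2}$. We call the edges of these two square lattices *planar*.

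We need one published inequality. Given configurations $\sigma^1,\dots,\sigma^k$, let $\sigma^{(1)}\ge\dots\ge\sigma^{(k)}$ be obtained by sorting the $k$ spins at each site.

**The $2k$-function theorem** [15,16]. *If nonnegative functions $f_j,g_j$ on $\{\pm1\}^\Lambda$, with $\Lambda$ finite, satisfy*

$$
\prod_{j=1}^k f_j(\sigma^j)\le\prod_{j=1}^k g_j(\sigma^{(j)})\quad\text{for all }\sigma^1,\dots,\sigma^k,
$$

*then $\prod_j\sum_\sigma f_j(\sigma)\le\prod_j\sum_\sigma g_j(\sigma)$.*

**Lemma 3.** *Let $N\ge6$ and $M\ge3$. Let $F$ be any set of oriented planar edges, and let $A_F$ be the event that $\sigma_x=+1$ and $\sigma_{x'}=-1$ for all $(x,x')\in F$. Then, for every $\omega_x$,*

$$
\mu(A_F)\le w(F):=\prod_{a\in F}w_a . \tag{10}
$$

*Proof.* Let $G$ be the group generated by translation by two sites, translation by one time step, and the inversion $(i,t)\mapsto(-i,-t)$. It has $k=NM$ elements and preserves $\mu$.

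Planar edges fall into four classes, according to their sublattice and to whether they are spatial or temporal. Each class contains $k/2$ edges, and $G$ acts simply transitively on the $k$ oriented edges of each class. Let $F_\nu$ be the number of elements of $F$ in class $\nu$, and let $w_\nu$ be the weight of that class.

Choose one configuration $\sigma^\phi\in A_{\phi F}$ for every $\phi\in G$, and sort these $k$ configurations. Sorting leaves the product of the single-site factors in (9) unchanged.

Consider any edge $a=\{x,x'\}$, planar or not. Suppose that $u_a$ copies have $(\sigma_x,\sigma_{x'})=(+,-)$ and $v_a$ copies have $(-,+)$. Before sorting, the edge is broken in $u_a+v_a$ copies. After sorting, it is broken in exactly $|u_a-v_a|$ copies. Thus

$$
\prod_{\phi}\mu(\sigma^\phi)=\prod_a w_a^{2\min(u_a,v_a)}\prod_j\mu(\sigma^{(j)}) .
$$

If $a$ is planar and of class $\nu$, each of its two orientations belongs to $\phi F$ for exactly $F_\nu$ elements $\phi$. Hence $u_a,v_a\ge F_\nu$. All other edges contribute factors at most 1, so

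$$
\prod_aw_a^{2\min(u_a,v_a)}\le\prod_\nu w_\nu^{2F_\nu\cdot k/2}=w(F)^k .
$$

The $2k$-function theorem therefore applies with $f_\phi=\mu\,\mathbf 1_{A_{\phi F}}/w(F)$ and $g_j=\mu$. Since $\mu(A_{\phi F})=\mu(A_F)$, it gives $[\mu(A_F)/w(F)]^k\le1$. ∎

The longitudinal field and all couplings other than $K_2$ have dropped out of (10). This is why the argument is insensitive to the range of the interaction.

### C. Sublattice densities

In each of the two square lattices, draw the dual edge across every broken planar edge, oriented with the occupied site on its left. Where four dual edges meet, turn left and round the corner. This produces disjoint simple closed curves, the *contours*.

A horizontal dual edge is a spin flip and has weight $p$. A vertical dual edge has weight $q$. Let $w(\gamma)$ be the product of these weights along a path $\gamma$. By Lemma 3, the probability that given edge-disjoint oriented paths all occur is at most the product of their weights.

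Define the size of a path by

$$
|\gamma|=\#\{\text{horizontal edges}\}+\epsilon K_2\,\#\{\text{vertical edges}\} .
$$

A contour is *small* if $|\gamma|<\sqrt N$, and *large* otherwise. For large $N$ and $\beta$, small contours are contractible. A contractible contour is a *droplet* if its inner side is occupied, and a *hole* otherwise. A *shape* is a droplet in the plane, taken up to translation.

Let $W$ be the window of sites with $\epsilon|t|\le N/K_2$. Let $\mathcal A$ be the event that no large contour crosses a planar edge of $W$. The following estimates are derived in App. A. Throughout, $C$ denotes a universal constant.

**Lemma 4.** *Let $\lambda\le4/5$. For sufficiently small $\epsilon$:*

*(i) The sum of $w(\gamma)$ over the small droplets of a sublattice that enclose a given site is at most $Q$. The same holds for holes.*

*(ii) $\sum_{\rm shapes}w(\gamma)e^{|\gamma|/20}\le C\lambda^2\epsilon K_2$.*

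*(iii) $\mu(\mathcal A^c)\le CN^2e^{-\sqrt N/20}$.*

**Proposition 5.** *Let $\lambda\le4/5$, and fix any $\omega_x$ and any $\eta>0$. With ground-state probability tending to 1, the fraction of occupied sites on each sublattice is either at most $Q+\eta$ or at least $1-Q-\eta$.*

*Proof.* Fix a sublattice and work on $\mathcal A$. Across a planar edge of $W$, the occupation changes exactly when a small contour is crossed. Therefore

$$
\bar n=n_x+\#\{\text{small contours enclosing }x\}\pmod 2
$$

is the same for all sites $x$ of the sublattice in $W$. We call $\bar n\in\{0,1\}$ the *background*.

If $n_x\ne\bar n$, then $x$ is enclosed by a small contour. The outermost such contour has the value $\bar n$ on its outer side, so it is a droplet if $\bar n=0$ and a hole if $\bar n=1$.

Let $X$ and $Y$ be the fractions of the sublattice sites at $t=0$ that are enclosed by a small droplet and by a small hole, respectively. The occupied fraction is at most $X$ if $\bar n=0$, and at least $1-Y$ if $\bar n=1$.

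Fix an integer $j$. For all but a fraction $O(j^2/\sqrt N)$ of the $j$-tuples of sites, no small contour can enclose two of the sites. For such a tuple the enclosing droplets are distinct, and hence edge-disjoint. Lemmas 3 and 4(i) give

$$
\mathbb E\,X^j\le Q^j+O(j^2/\sqrt N).
$$

By Markov's inequality, $\limsup_N\mu(X>Q+\eta)\le[Q/(Q+\eta)]^j$. Since $j$ is arbitrary, this limit is zero. The same argument applies to $Y$, and Lemma 4(iii) completes the proof. ∎

### D. Jump of the magnetization

To pass from Proposition 5 to the energy, we use the double-commutator argument of Horsch and von der Linden [21]. Let $\hat\rho=N^{-1}\sum_in_i$.

**Lemma 6.** *For every $\eta>0$, the ground-state probability that $\hat\rho\notin[\rho_+-\eta,\rho_-+\eta]$ tends to zero.*

*Proof.* Let $f=f(\hat\rho)$ be a Lipschitz function with values in $[0,1]$, equal to 0 below $\rho_-+\eta/2$ and to 1 above $\rho_-+\eta$. A spin flip changes $f$ by $O(1/N)$. If $E_0$ is the ground-state energy, it follows that

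$$
\langle f\psi|H-E_0|f\psi\rangle=\tfrac12\langle[f,[H,f]]\rangle=O(1/N).
$$

Suppose that $\|f\psi\|$ stays bounded away from zero along a subsequence. The normalized state $f\psi$ then has energy per site $e(\delta)+o(1)$ and density at least $\rho_-+\eta/2$. Using it as a trial state at $\delta-d$ gives

$$
e(\delta-d)\le e(\delta)-d\,(\rho_-+\eta/2)\qquad\text{for all }d>0 .
$$

This contradicts the definition of $\rho_-$. The lower tail is treated in the same way. ∎

*Proof of Theorem 1(a) and (b).* At a point where $e$ is differentiable, Lemma 6 and Proposition 5 place $\rho$ in one of the three disjoint intervals

$$
I_0=[0,Q],\qquad I_1=\left[\tfrac{1-Q}2,\tfrac{1+Q}2\right],\qquad I_2=[1-Q,1] .
$$

These correspond to zero, one or two nearly full sublattices. The one-sided derivatives are limits of such values, so $\rho_\pm\in I_0\cup I_1\cup I_2$ for every $\delta$.

Since $U\ge0$, and since the empty and Néel states are trial states,

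$$
\delta\rho_\pm-\frac{\omega_z}2\le e(\delta)\le\min\left(0,\frac\delta2\right). \tag{11}
$$

Hence $\rho_\pm\le1/4$ for $\delta\ge2\omega_z$, which forces $\rho_\pm\in I_0$. Similarly, $\rho_\pm\ge1/4>Q$ for $\delta\le-2\omega_z$. Define

$$
\delta_c=\inf\{\delta:\rho_+(\delta)\le Q\},\qquad\omega_c=K_{\rm o}+\delta_c .
$$

Then $|\delta_c|\le2\omega_z$, and $\omega_c>0$ because $2\omega_z<K_2\le K_{\rm o}$.

The function $\rho_+$ is nonincreasing and right-continuous, and $\rho_-$ is its left limit. Therefore $\rho_+(\delta_c)\le Q$ and $\rho_-(\delta_c)\ge(1-Q)/2$. This proves (a).

For $0\le\omega_x<\omega_c$ we have $\rho_+\ge(1-Q)/2$. At $\omega_x=0$ symmetry gives $\rho_-=1-\rho_+\le(1+Q)/2$, and this upper bound persists for $\omega_x>0$ by monotonicity. Thus $[\rho_+,\rho_-]\subset I_1$.

By Lemma 6 and Proposition 5, exactly one sublattice is then nearly full, with probability tending to 1. Since $|m_s|$ is half the difference of the two sublattice densities, $|m_s|\ge\frac12-Q-\eta$.

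For $\omega_x>\omega_c$ we have $\rho_-\le Q$. Both sublattices are then nearly empty, and $|m_s|\le(Q+\eta)/2$. Letting $\eta\to0$ proves (b). ∎

Part (c) is proved in App. B.

## V. Discussion

The chain (1) has a first-order segment for every finite $\alpha$. In particular, its phase boundary is not entirely second order for $\alpha\gtrsim3$, and the existence of the segment is not tied to the crossover from long-range to short-range critical behavior.

The scale $K_2$ suggests why the simulations found a threshold. The following comparison is heuristic. When $\alpha$ is large and $\omega_z,\delta=O(K_2)$, the coupling $K_1$ acts as a hard-core constraint and the couplings beyond $K_2$ are small. Equation (3) then reduces to the hard-boson chain of Ref. [7], with flip amplitude $w=\omega_z/2$ and second-neighbor interaction $V=-K_2$. That chain is tricritical at $V/w=-[(1+\sqrt5)/2]^{5/2}$, which corresponds to $\omega_z\approx0.60K_2$. The proved range $\omega_z\le0.2K_2$ is within a factor of about three of this value. Extrapolated to $\alpha=3$, the estimate gives $\omega_z\approx0.07s\Gamma$, well below the cut $\omega_z=0.2s\Gamma$ examined in Ref. [4].

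The proof also establishes that ferromagnetic intrasublattice coupling is sufficient for a first-order transition, as Ref. [4] proposed. Any single coupling $K_{2j}>0$ is enough. Lemma 3 and Proposition 5 apply to each residue class modulo $2j$, with $K_{2j}$ in place of $K_2$ and with $G$ made of the translations and inversions that preserve the class. Once $\omega_z$ is small enough that also $Q<1/(2j+1)$, no density $\rho$ in the interval $(Q,(1-Q)/2j)$ can occur. The magnetization must then jump at some field.

Some questions remain open. For $\alpha>1$ we have not proved that the transition becomes continuous at larger $\omega_z$, so we do not locate the tricritical point. The bound (8) tends to zero as $\alpha\downarrow1$ because it uses only $K_2$, whereas Eq. (6) suggests that the true segment stays long there. Finally, the exact vanishing of the order parameter above $\omega_c$ is proved only under the condition in Theorem 1(c), whose constant we have not computed.

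## Appendix A: Contour sums

Here we prove Lemma 4. Introduce the tilted weights $p'=pe^{1/20}$ and $q'=qe^{\epsilon K_2/20}$, and set

$$
\Sigma=\sum_{t\in\mathbb Z}q'^{\,|t|}=\coth(0.225\,\epsilon K_2),\qquad z=2p'\Sigma .
$$

As $\epsilon\to0$, $z\to\lambda e^{1/20}/0.9$. For small $\epsilon$ we therefore have $z\le\min(0.95,2\lambda)$ and $1/\Sigma\le\epsilon K_2$.

A closed contour in the plane has an even number $2k\ge2$ of horizontal edges. Choose one of them as a starting edge, and choose a direction of travel. The contour is then encoded by the signs of its horizontal steps and by the signed lengths $t_1,\dots,t_{2k}\in\mathbb Z$ of the vertical runs that follow them. Both sequences sum to zero. Each shape has $4k$ distinct codes, because no nonzero translation preserves a finite curve.

**Part (ii).** There are at most $2^{2k}$ sign sequences, and one $t_j$ is fixed by the others. The sum is therefore at most

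$$
\sum_{k\ge1}(2p')^{2k}\Sigma^{2k-1}=\frac{z^2}{(1-z^2)\Sigma}\le C\lambda^2\epsilon K_2 .
$$

**Part (i).** Let $L=\sum_j|t_j|$. The contour has width at most $k$ and height at most $L/2$, so at most $kL/2$ of its translates enclose a given site. The required sum is at most

$$
\frac18\sum_{k\ge1}\binom{2k}{k}p^{2k}\sum_{t_1+\dots+t_{2k}=0}Lq^L . \tag{A1}
$$

Since $Lq^L\le20\,q'^{L}/(\epsilon K_2)$, the $k$th term is at most $Cz^{2k}$. We may therefore take $\epsilon\to0$ term by term, and the inner sums become integrals.

Put $\theta=K_2/2$ and $a_k=4^{-k}\binom{2k}k$. By Fourier transformation,

$$
\int_{\sum t_j=0}e^{-\theta\sum|t_j|}\,dt_1\cdots dt_{2k-1}
=\int\frac{d\xi}{2\pi}\left(\frac{2\theta}{\theta^2+\xi^2}\right)^{2k}
=\frac{\theta\,a_{2k-1}}2\left(\frac2\theta\right)^{2k}.
$$

Applying $-\partial_\theta$ inserts the factor $\sum|t_j|$ and multiplies the result by $(2k-1)/\theta$. Using $p/\epsilon\to\omega_z/2$ and $a_k\le(\pi k)^{-1/2}$, we find that (A1) tends to

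$$
\frac1{16}\sum_{k\ge1}(2k-1)\,a_ka_{2k-1}\lambda^{2k}\le\frac{\sqrt2}{16\pi}\,\frac{\lambda^2}{1-\lambda^2}<Q .
$$

The count for holes is identical.

**Part (iii).** A contour that crosses a planar edge of $W$ either has a horizontal edge in $W$ or passes vertically through the row $t=0$. Choose such an oriented edge as a root. There are $O(N^2/\epsilon K_2)$ horizontal roots, each of weight $p$, and $O(N)$ vertical roots. Their total tilted weight is at most $CN^2$.

If the contour is large, follow it from the root until the size first reaches $\sqrt N$. After the root, this path consists of $j\ge0$ pairs, each made of a vertical run and a horizontal edge, and possibly a final vertical run. The length of the final run is fixed by the stopping rule. The tilted weights of all continuations therefore sum to at most $3\sum_jz^j\le C$.

The tilt multiplies the weight of every such path by at least $e^{\sqrt N/20}$. Lemma 3 and a union bound give (iii). ∎

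## Appendix B: Absence of Néel order above the transition

Here we prove Theorem 1(c), using the two-replica cluster representation of Ref. [22]. Let $\sigma,\sigma'$ be independent samples of $\mu$, and let $D$ be the set of sites where they differ. Then

$$
\operatorname{Cov}(\sigma_x,\sigma_{x'})=2\,\mathbb E\left[\mathbf 1_{\{x,x'\in D\}}\sigma_x\sigma_{x'}\right].
$$

Condition on $D$ and on the spins outside it. The fields, and the couplings to the complement of $D$, cancel between the two copies. The spins $\sigma$ on $D$ thus form a zero-field ferromagnet with edge weights $w_a^2$.

The two-point function of this ferromagnet is a Fortuin–Kasteleyn connection probability. It is at most the connection probability for independent bonds that are open with probabilities $1-w_a^2$ [23]. Therefore

$$
\operatorname{Cov}(\sigma_x,\sigma_{x'})\le2\,\mathbb P(x\text{ and }x'\text{ are joined by an open path in }D). \tag{B1}
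$$

We may declare all temporal edges and all equal-time edges of length 1 open. An equal-time edge of length $r\ge2$ is open with probability at most $\epsilon K_r$, independently of the other edges and of both copies.

Let $\mathcal A'$ be the event that $\mathcal A$ holds in both copies and that all four backgrounds are 0. For $\omega_x>\omega_c$, Lemma 6 and the proof of Proposition 5 give $\mathbb P(\mathcal A')\to1$. Every site of $D$ is occupied in one of the copies. On $\mathcal A'$, every site of $D\cap W$ is therefore enclosed by a small droplet of one copy.

Label droplets by their copy and sublattice. Say that two droplets *touch* if their interiors share a site or are joined by an edge that we declared open. Say that they are *linked* if they touch or if their interiors are joined by an open edge of length $r\ge2$. Let $\pi(\gamma,\gamma')$ equal 1 if they touch, and otherwise equal the sum of $\epsilon K_r$ over the edges joining their interiors.

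Suppose that $\mathcal A'$ holds and that $(i,0)$ and $(j,0)$ are joined in $D$. Then a chain of linked droplets starts at $(i,0)$ and reaches either $(j,0)$ or the top or bottom row of $W$. In the second case the chain has at least $\sqrt N$ droplets.

In a shortest such chain the droplets are distinct. The open edges used as links are also distinct, since a repeated edge would give a shortcut. By Lemma 3 and independence, the probability of a given such chain $\gamma_1,\dots,\gamma_m$ is at most

$$
w(\gamma_1)\prod_{l=2}^m\pi(\gamma_{l-1},\gamma_l)\,w(\gamma_l).
$$

A droplet $\gamma$ fits in a box of $|\gamma|$ sites by $|\gamma|/(\epsilon K_2)$ time steps. At most $C(|\gamma|+|\gamma'|)^2/(\epsilon K_2)$ translates of a shape $\gamma'$ touch $\gamma$. The remaining translates contribute to $\sum\pi$ at most the product of the two areas times $2\epsilon\kappa K_2$. Since $\kappa\ge1$ and $|\gamma|,|\gamma'|\ge2$,

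$$
\sum_{\text{translates of }\gamma'}\pi(\gamma,\gamma')\le\frac{C\kappa\,|\gamma|^2|\gamma'|^2}{\epsilon K_2}.
$$

Lemma 4(ii) now gives, for a universal constant $C_1$,

$$
\sum_{\gamma'}\pi(\gamma,\gamma')\,w(\gamma')\,|\gamma'|^2\le C_1\kappa\lambda^2|\gamma|^2,
\qquad
\sum_{\gamma\text{ enclosing }x}w(\gamma)\,|\gamma|^2\le C .
$$

Choose $c$ so that $\omega_z\le cK_2/\sqrt\kappa$ implies $C_1\kappa\lambda^2\le1/2$. The chains of $m$ droplets that start at $(i,0)$, each counted with the extra factor $|\gamma_m|^2$, then have total weight at most $C2^{-m}$. The last droplet contains at most $|\gamma_m|$ sites of the row $t=0$. By (B1),

$$
\frac1N\sum_j\operatorname{Cov}(\sigma_{(i,0)},\sigma_{(j,0)})\le\frac CN+C2^{-\sqrt N}+2\,\mathbb P(\mathcal A'^{\,c})\longrightarrow0 .
$$

Translation by one site gives $\langle m_s\rangle=0$ in the unique ground state. Hence

$$
\langle m_s^2\rangle=\frac1{4N^2}\sum_{i,j}\operatorname{Cov}(\sigma_i,\sigma_j)\longrightarrow0 .\qquad∎
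$$

## Appendix C: Upper bound on the jump

Here we prove Theorem 2. Write $\rho_--\rho_+=\frac12-\eta$. We may assume $\eta\le1/4$. For $\omega_x>0$, symmetry and concavity give $\rho_-\le1/2$. Hence $\rho_+\le\eta$ and $\rho_-\ge1/4$.

Every state satisfies $\langle S_i^z\rangle\le\sqrt{\langle n_i\rangle}$, and $U\ge0$. Approaching $\delta$ from the right therefore gives

$$
e(\delta)\ge-\omega_z\sqrt\eta+\delta\rho_+ . \tag{C1}
$$

As a trial state, leave the odd sites empty. Put every even site in the pure state with occupation $\nu$ and $\langle S^z\rangle=v=\sqrt{\nu(1-\nu)}$. This gives

$$
e(\delta)\le\tfrac12\left(-\omega_zv+K_{\rm e}v^2+\delta\nu\right). \tag{C2}
$$

Take $v=\omega_z/[2(K_{\rm e}+4\omega_z)]\le1/8$. There are two corresponding values of $\nu$.

If $\delta\le0$, choose $\nu\ge1/2$. Then $\delta\nu/2\le\delta/4\le\delta\rho_+$.

If $\delta>0$, Eq. (11) and $\rho_-\ge1/4$ give $\delta\le2\omega_z$. Choose $\nu\le1/2$. Then $\nu\le2v^2$, so $\delta\nu\le4\omega_zv^2$.

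In both cases, (C1) and (C2) yield

$$
\omega_z\sqrt\eta\ge\tfrac12\left[\omega_zv-(K_{\rm e}+4\omega_z)v^2\right]=\frac{\omega_zv}4 .
$$

Thus $\eta\ge v^2/16$, which is the stated bound. ∎
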